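\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\str}{\operatorname{Tr}_{\mathrm{s}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\sfp}{\mathsf{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
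\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{Residue currents of cohesive modules and the Poincar\'e--Lelong formula for direct images and in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Poincar\'e--Lelong formula expresses the cycle of a cohesive module through its residue current. We extend it to the direct image under any holomorphic map that is proper on the support, with weights given by the traces of an endomorphism. One version pushes forward a residue current on the source. A second version uses Green operators and assumes only that the direct image has the required codimension. For vector bundles on local complete intersections we prove the formula in all degrees, where it becomes the Riemann--Roch formula as an equality of currents. A determinantal variety shows that this last result fails for Cohen--Macaulay supports.
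\end{abstract}

\section{Introduction}
Let $X$ be a complex manifold of dimension $n$. Andersson and Wulcan \cite{AW07} attached a residue current to every generically exact complex of Hermitian holomorphic vector bundles on $X$. L\"ark\"ang and Wulcan \cite{LW18,LW21} found that the cycle of the complex factors through this current, just as the divisor of a function $s$ factors as $\dbar(1/s)\wedge ds/2\pi i$.

Wei \cite{Wei24} carried both results over to Block's \emph{cohesive modules} \cite{Blo10}, which are available when there is no global locally free resolution. Let $\cE$ be a Hermitian cohesive module with superconnection $A=v_0+\nabla''+v_2+\cdots$ and residue current $R^{\cE}$. If its support $Z$ has codimension $p\geq1$, then \cite[Theorem 7.3 and Corollary 7.5]{Wei24} give
\begin{equation}\label{eq:wei}
\frac{c^p}{p!}\str\big((\nabla v_0)^pR^{\cE}\big)=[\cE]_{n-p},\qquad c:=\frac{i}{2\pi}.
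\end{equation}
The right hand side is the part of dimension $n-p$ of the cycle of $\cE$. See Remark \ref{rmk:sign} for the sign of $c$.

Formula \eqref{eq:wei} uses only the lowest component of $R^{\cE}$. In this paper we study the current
\[
\PL(\cE,\phi)=\str\big(\phi\, e^{c\At}R^{\cE}\big),
\]
where $\phi$ is an endomorphism of $\cE$ and $\At=\nabla v_0+\cdots$ is the Atiyah form. For $\phi=1$ its lowest term is the left hand side of \eqref{eq:wei}. We prove three equalities of currents which extend \eqref{eq:wei}.

First, let $f:X\to Y$ be any holomorphic map that is proper on $Z$. For $d\geq\dim f(Z)$, and for all metrics and connections, we have
\begin{equation}\label{eq:intro1}
f_*\big\{\Td(X)\wedge\PL(\cE,\phi)\big\}_d=[Rf_*\cE,\phi]_d .
\end{equation}
Here $\{\cdot\}_d$ is the component of bidimension $(d,d)$, and the right hand side is the cycle of $Rf_*\cE$ with multiplicities replaced by traces of $\phi$. For $f=\id$ and $\phi=1$ this is \eqref{eq:wei}. When $Y$ is a point it is a Hirzebruch--Riemann--Roch formula with compact support. The higher terms of $\PL$ enter when the fibers of $f|_Z$ have positive dimension. See Theorem \ref{thm:relative}.

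Second, the support of $Rf_*\cE$ can be much smaller than $f(Z)$, as happens for theta divisors. To cover this case we construct residue currents for cohesive modules $\cD$ of \emph{infinite rank}, using the Green operators of their fiberwise differential $w$. These currents take values in operators of finite rank. If $\cD$ represents $Rf_*\cE$, then
\begin{equation}\label{eq:intro2}
\frac{c^p}{p!}\str\big(\phi_0(\nabla'w)^pR^{\cD}\big)=[Rf_*\cE,\phi]_{\dim Y-p}
\end{equation}
under the sole hypothesis that $Rf_*\cE$ has codimension at least $p$. The module $\cD$ is global if $f$ is a proper submersion, and is constructed locally on $Y$ for all other maps. See Theorem \ref{thm:fredholm} and Corollary \ref{coro:green}.

Third, let $\cE$ be any Hermitian cohesive resolution of a vector bundle $F$ on a local complete intersection $Z$, possibly singular and nonreduced, with normal bundle $N$. For a suitable $\partial$-superconnection we obtain, in all degrees at once,
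\begin{equation}\label{eq:intro3}
\PL(\cE,1)=\Td(N)^{-1}\ch(F)\wedge[Z].
\end{equation}
See Theorem \ref{thm:lci}. One would like \eqref{eq:intro3} to hold for every support, at least along its regular part. This is false. Proposition \ref{prop:counter} gives a Cohen--Macaulay variety for which it fails for every resolution, metric and superconnection.

The paper is organized as follows. Section \ref{sec:review} collects the background, and Section \ref{sec:PL} introduces $\PL(\cE,\phi)$. Section \ref{sec:trace} treats compact supports. Sections \ref{sec:relative}, \ref{sec:fredholm} and \ref{sec:lci} prove \eqref{eq:intro1}, \eqref{eq:intro2} and \eqref{eq:intro3}. None of the proofs uses \eqref{eq:wei}.

\subsection*{Related works}
The Riemann--Roch theorem is known as an identity of \emph{cohomology classes}: in Hodge cohomology by \cite{OTT85}, with supports by Kashiwara and Grivaux \cite{KS12,Gri12}, and in Bott--Chern cohomology by \cite{BSW23}. In particular the cohomological counterpart of \eqref{eq:intro1} with $\phi=1$ is contained in \cite{Gri12}. Traces of endomorphisms are treated for smooth proper schemes in \cite{Ram08}, and a cohomological form of \eqref{eq:wei} is due to Ang\'eniol and Lejeune-Jalabert \cite{ALJ89}. Our contribution is the equalities between the residue currents themselves.

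For complexes with a flat holomorphic connection, the components of $\PL(\cE,1)$ are the ``full'' currents whose meaning is asked about in \cite[Introduction]{LW18}. Other currents representing Chern classes are constructed in \cite{LW22,Han24}. The lowest term of \eqref{eq:intro3} goes back to Demailly and Passare \cite{DP95}. For a submanifold with a global resolution and compatible metrics, Bismut \cite{Bis90} obtained the right hand side of \eqref{eq:intro3} as a limit of Quillen's superconnection forms. Our final algebraic computation is of the kind made by Mathai and Quillen \cite{MQ86}.

In one variable and for two-term complexes, Theorem \ref{thm:fredholm} is the logarithmic residue theorem of Gohberg and Sigal \cite{GS71}. Homological perturbation was used to compute algebraic residues in \cite{DM12}.

\section{A review of cohesive modules and residue currents}\label{sec:review}
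\subsection{Cohesive modules}
All manifolds are second countable and of pure dimension. A cohesive module $\cE=(E,A)$ is a bounded graded smooth vector bundle $E$ of finite rank with an operator
\[
A=v_0+\nabla''+v_2+\cdots,\qquad A^2=0,
\]
where $\nabla''$ is a $\dbar$-connection and $v_j\in\Omega^{0,j}(X,\End^{1-j}E)$. We let $A$ act on forms and currents of all bidegrees by the Leibniz rule. Brackets denote supercommutators.

A morphism of degree $k$ is a sum $\phi=\sum\phi_j$ with $\phi_j\in\Omega^{0,j}(X,\Hom^{k-j})$. It is closed if $[A,\phi]=0$, where $A$ stands for the superconnection of the source or the target as appropriate. An \emph{endomorphism} is always closed and of degree $0$. A \emph{gauge equivalence} is an invertible closed morphism of degree $0$. We identify $\cE$ with the complex of fine sheaves $(\Omega^{0,\bullet}(E),A)$ and use the following results.
\begin{enumerate}
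\item[(C1)] This identification is a triangulated equivalence from the homotopy category of cohesive modules to the derived category of globally bounded coherent complexes \cite[Theorem 4.3]{Blo10}, \cite[Theorem 8.3]{CHL21}. The latter contains all bounded coherent complexes with compact support. Pull-back corresponds to derived pull-back \cite[Section 2.3]{Wei24}.
\item[(C2)] Locally $\cE$ is gauge equivalent to a complex of holomorphic vector bundles with the same $v_0$ \cite[Lemma 4.5]{Blo10}, \cite[Theorem 5.2.1]{BSW23}.
\end{enumerate}
Thus the support $\supp\cE$ of the cohomology sheaves is the analytic set where $(E,v_0)$ is not exact.

\subsection{Pseudomeromorphic currents}
For pseudomeromorphic (PM) and locally almost semimeromorphic (LASM) currents see \cite[Sections 2 and 4]{AW18} and \cite[Section 3]{Wei24}. Let $\chi$ be a smooth function on $\mathbb R$ that equals $0$ near $0$ and $1$ near $+\infty$. For a holomorphic tuple $h$ put $\chi_\epsilon=\chi(|h|^2/\epsilon)$. We need the following properties.
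\begin{enumerate}
\item[(P1)] PM currents are stable under $\dbar$ and under multiplication by smooth forms. LASM currents are PM and form an algebra containing the smooth forms. If $a$ is LASM and $\{h=0\}$ is nowhere dense, then $a=\lim\chi_\epsilon a$.
\item[(P2)] If $S$ is PM and $V=\{h=0\}$, then $\mathbf 1_VS=S-\lim\chi_\epsilon S$ is a PM current supported in $V$. It does not depend on the choice of $h$.
\item[(P3)] If a holomorphic function $h$ vanishes on the support of a PM current $S$, then $\bar hS=0$ and $d\bar h\wedge S=0$.
\end{enumerate}

\begin{lemma}\label{lem:dim}
Let $S$ be a PM current of bidegree $(*,n-d)$ on $X$, and let $f:X\to Y$ be holomorphic and proper on $\supp S$. If $V\subset Y$ is analytic and $\dim V<d$, then $f_*(\mathbf 1_{f^{-1}V}S)=0$.
\end{lemma}
\begin{proof}
Put $S_V=\mathbf 1_{f^{-1}V}S$. By (P3), $f_*S_V$ is killed by $d\bar h$ for every $h$ vanishing on $V$. It acts on forms of antiholomorphic degree $d>\dim V$, so it vanishes near the regular points of $V$. If $h$ locally defines the singular locus $V'$, then
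\[
f_*S_V-f_*(\mathbf 1_{f^{-1}V'}S_V)=\lim\chi_\epsilon f_*S_V=0.
\]
Induction on $\dim V$ finishes the proof.
\end{proof}
For $f=\id$ this is the usual \emph{dimension principle}: a PM current of bidegree $(*,q)$ supported in codimension $>q$ is zero.

\subsection{The residue current}
Give $E$ a Hermitian metric. Let $\sigma$ be the fiberwise minimal right inverse of $v_0$, and let $\delta=A-v_0$. Since $\sigma^2=0$, on the set where $v_0$ has locally constant rank we have
\begin{equation}\label{eq:u}
u:=\sigma(1+[\delta,\sigma])^{-1}=\sum_{j\geq0}(-\sigma\delta)^j\sigma .
\end{equation}
By \cite[Section 4.3]{Wei24}, $u$ has a LASM extension $U^{\cE}$ to $X$. The residue current is
\[
R^{\cE}=1-[A,U^{\cE}].
\]
Outside $\supp\cE$ we have $u=\sigma[A,\sigma]^{-1}$, and hence $[A,u]=1$. So $R^{\cE}$ is PM, closed, and supported in $\supp\cE$.

\begin{rmk}\label{rmk:sign}
For a holomorphic complex, $A=v_0+\dbar$, whereas \cite{AW07,LW21} use $v_0-\dbar$. The $(0,k)$-components of the two residue currents differ by $(-1)^k$. With the definition above the constant in \eqref{eq:wei} is therefore $(i/2\pi)^p$, in place of the $(2\pi i)^{-p}$ printed in \cite{Wei24}.
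\end{rmk}

\section{The Poincar\'e--Lelong current}\label{sec:PL}
\begin{defi}
A \emph{$\partial$-superconnection} on $E$ is an operator $A'=\nabla'+\sum_{j\geq1}B_j$, where $\nabla'$ is a $\partial$-connection and $B_j\in\Omega^{1,j}(X,\End^{-j}E)$. Its \emph{Atiyah form} is $\At=[A,A']$. The \emph{Poincar\'e--Lelong current} of an endomorphism $\phi$ is
\begin{equation}\label{eq:PL}
\PL(\cE,\phi)=\str\big(\phi\,e^{c\At}R^{\cE}\big).
\end{equation}
\end{defi}
The operator $\At$ is linear over forms, has holomorphic degree one, and commutes with $A$. Give $\Omega^{a,b}\otimes\End^eE$ the weight $b+e-a$. All factors in \eqref{eq:PL} have weight $0$, so $\PL(\cE,\phi)$ is a sum of $(k,k)$-currents $\PL_k$. It is $\dbar$-closed because $\dbar\str S=\str[A,S]$.

Suppose that $\supp\cE$ has codimension at least $p$. By the dimension principle, $R^{\cE}$ has no component of form degree less than $p$. The $(1,0)$-part of $\At$ is $\nabla'v_0$, which equals $\nabla v_0$ for $\nabla=\nabla'+\nabla''$. Hence
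\begin{equation}\label{eq:lowest}
\PL_k=0\quad(k<p),\qquad \PL_p=\frac{c^p}{p!}\str\big(\phi_0(\nabla v_0)^pR^{\cE}\big).
\end{equation}

We will need to vary $U^{\cE}$. Let $K\supset\supp\cE$ be closed. A \emph{contraction off $K$} is a LASM current $U$ of type $(0,\bullet)$ and degree $-1$ that is smooth and satisfies $[A,U]=1$ on $X\setminus K$. Any such $U$ defines $R=1-[A,U]$ and a current \eqref{eq:PL} supported in $K$.

For example, if $\rho$ is smooth and equals $1$ near $\supp\cE$, then $(1-\rho)U^{\cE}$ is a smooth contraction off $\supp\rho$. We denote the resulting smooth form by $\PL^\rho$. Smooth contractions and $\partial$-superconnections can be pulled back. Thus the pull-back of $\PL^\rho$ by a holomorphic map is a form \eqref{eq:PL} for the pulled back module.

Write $S\equiv S'$ if $S-S'$ is $\dbar$ of a PM current supported in $K$.

\begin{prop}\label{prop:trace}
Let $\cE,\cF$ be supported in $K$, with arbitrary contractions off $K$ and arbitrary $\partial$-superconnections.
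\begin{enumerate}
\item If $\psi$ has degree $-1$, then $\PL(\cE,[A,\psi])\equiv0$.
\item If $a:\cE\to\cF$ and $b:\cF\to\cE$ are closed of degree $0$, then $\PL(\cE,ba)\equiv\PL(\cF,ab)$.
\item Suppose that $E=E_1\oplus E_2$, that the superconnection is triangular with diagonal entries $\cE_1,\cE_2$ supported in $K$, and that $\phi$ is triangular with diagonal entries $\phi^1,\phi^2$. Then $\PL(\cE,\phi)\equiv\PL(\cE_1,\phi^1)+\PL(\cE_2,\phi^2)$.
\end{enumerate}
In particular, modulo $\equiv$, the current $\PL(\cE,\phi)$ depends only on the isomorphism class of $(\cE,\phi)$ in the derived category.
\end{prop}
\begin{proof}
Part 1 holds because $\PL(\cE,[A,\psi])=\dbar\str(\psi e^{c\At}R)$.

For Part 2 we use the comparison current of \cite{Lar19,Wei24},
\[
M=aU_{\cE}-U_{\cF}a-[A,U_{\cF}aU_{\cE}].
\]
It is PM, vanishes off $K$, and satisfies
\begin{equation}\label{eq:comparison}
R_{\cF}a-aR_{\cE}=[A,M].
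\end{equation}
The Jacobi identity gives $\At_{\cF}a-a\At_{\cE}=[A,[A',a]]$. By telescoping,
\begin{equation}\label{eq:telescope}
e^{c\At_{\cF}}a-ae^{c\At_{\cE}}=[A,\beta]
\end{equation}
for a smooth form $\beta$. Therefore
\[
\str(bae^{c\At_{\cE}}R_{\cE})\equiv\str(be^{c\At_{\cF}}aR_{\cE})\equiv\str(be^{c\At_{\cF}}R_{\cF}a)=\PL(\cF,ab).
\]
Taking $\cF=\cE$ and $a=1$ shows independence of all choices. Together with Part 1 and (C1), Part 2 also gives the last assertion.

For Part 3 let $a$ be the off-diagonal entry of $A$, and let $U_0=U_1\oplus U_2$. Off $K$ we have $[A,U_0]=1+[a,U_0]$, and $[a,U_0]$ is closed with square zero. So $U_0(1-[a,U_0])$ is a triangular contraction with diagonal $U_0$. With a diagonal $A'$, every factor in \eqref{eq:PL} is triangular.
\end{proof}

\section{A trace formula for cohesive modules with compact support}\label{sec:trace}
We write $\Td(X)=\det\big(c\Theta/(1-e^{-c\Theta})\big)$, where $\Theta$ is the Chern curvature of a Hermitian metric on $TX$. The Dolbeault class of a Todd form is independent of the metric and multiplicative in exact sequences.

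\begin{thm}\label{thm:absolute}
If $\supp\cE$ is compact, then for every endomorphism $\phi$
\[
\sum_l(-1)^l\tr\big(\phi\,|\,H^l(X,\cE)\big)=\int_X\Td(X)\wedge\PL(\cE,\phi).
\]
\end{thm}
This is a form of the Riemann--Roch theorem with supports. Since we need it for this particular current and with $\phi$, we deduce it from the index theorem. We use deformation to the normal cone, as in \cite[Section 15.2]{Ful98} and \cite{Gri12}.

\begin{proof}
Let $e(X,\cE,\phi)$ be the left hand side minus the right hand side, and put $e(X,\cE)=e(X,\cE,1)$. By Proposition \ref{prop:trace}, it depends only on the class of $(\cE,\phi)$ in the derived category. It may be computed with $\PL^\rho$ for any compactly supported $\rho$, and it is unchanged if $X$ is shrunk around $\supp\cE$.

\emph{Step 1: reduction to $\phi=1$.} Let $(\phi',\phi,\phi'')$ be an endomorphism of a distinguished triangle $\cE'\to\cE\to\cE''$ with compact supports, and suppose that $\Hom(\cE'[1],\cE'')=0$. Realize $\cE''$ as a mapping cone. A homotopy for the first square gives a triangular endomorphism of the cone which also completes $(\phi',\phi)$ to an endomorphism of the triangle. Its difference with $\phi''$ factors through $\cE'[1]$, so it is zero in the derived category. By Part 3 of Proposition \ref{prop:trace}, $e$ is additive on this triangle.

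This applies to truncation triangles and to short exact sequences of sheaves. We may thus assume that $\cE$ resolves a single sheaf. The endomorphism algebra of that sheaf is finite dimensional by the Cartan--Serre theorem. So the sheaf has a finite $\phi$-stable filtration with $\phi$ scalar on each quotient. It remains to treat $\phi=1$, and $e(X,\cdot)$ is additive on all triangles.

\emph{Step 2: $X$ compact.} The complex $(\Omega^{0,\bullet}(X,E),A)$ has the principal symbol of a twisted Dolbeault complex. By the Atiyah--Singer theorem \cite{AS68}, its Euler characteristic is $\int_X\Td(X)\sum(-1)^j\ch(E^j)$. The alternating sum is represented by $\str e^{c(A+A')^2}$ \cite{Qui85}. Now $(A+A')^2=\At+A'^2$, and $A'^2$ has weight $-2$, so it does not contribute in bidegree $(n,n)$. Taking $\rho=1$ gives $e(X,\cE)=0$.

For the next two steps let $C\subset X$ be a compact submanifold of positive codimension with normal bundle $N$. Let $\tilde X$ be the blow-up of $X$ along $C$, and let $B$ be the blow-up of $X\times\PP^1$ along $C\times\{\infty\}$. The fiber of $B$ over $t\neq\infty$ is $X$. The fiber over $\infty$ is the union of $\tilde X$ and $P=\PP(N\oplus\cO)$, which meet transversally along $Q=\PP(N)$.

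\emph{Step 3: a coherent sheaf $\mathfrak G$ on $C$.} The map $B^\circ=B\setminus\tilde X\to\PP^1$ is a submersion with fiber $N$ over $\infty$, and $B^\circ$ contains $C\times\PP^1$. Let $\cF$ be a cohesive resolution on $B^\circ$ of the pull-back of $\mathfrak G$ to $C\times\PP^1$. This sheaf is flat over $\PP^1$, so $\cF$ restricts to a resolution of $\mathfrak G$ on each fiber.

The form $\Td(T_{B^\circ/\PP^1})\wedge\PL^\rho(\cF,1)$ is $\dbar$-closed with compact support. Its fiber integral in degree zero is a holomorphic function on $\PP^1$, hence constant. Therefore
\[
e(X,\mathfrak G)=e(N,\mathfrak G)=e(P,\mathfrak G)=0
\]
by Step 2.

\emph{Step 4: invariance under blow-up.} Let $q:B\to X$ be the projection and $\omega=q^*\PL^\rho(\cE,1)$. Let $H\subset B$ be a smooth divisor and $h$ a Chern form of $\cO(H)$. The classical Poincar\'e--Lelong formula and the normal sequence give
\[
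\int_B\Td(B)(1-e^{-h})\,\omega=\int_H\Td(H)\,\omega .
\]
Let $h_0,h_1,h_2$ be such forms for the fiber over $0$, for $\tilde X$ and for $P$. Since $h_0=h_1+h_2$ in Dolbeault cohomology,
\[
1-e^{-h_0}=(1-e^{-h_1})+(1-e^{-h_2})-(1-e^{-h_1})(1-e^{-h_2})
\]
there. Applying the divisor formula to each term, and twice to the last, we get
\[
\int_X\Td(X)\,\omega=\int_{\tilde X}\Td(\tilde X)\,\omega+\int_P\Td(P)\,\omega-\int_Q\Td(Q)\,\omega .
\]
Both $P$ and $Q$ are projective bundles over $C$. By Step 2 the last two integrals both equal $\chi(C,\cE|_C)$, and they cancel. Also $\chi(\tilde X,q^*\cE)=\chi(X,\cE)$, since the derived direct image of $\cO_{\tilde X}$ is $\cO_X$. Hence $e(X,\cE)=e(\tilde X,q^*\cE)$.

\emph{Step 5.} Components of $X$ contained in $\supp\cE$ are compact and are covered by Step 2. We may therefore assume that $\supp\cE$ is nowhere dense. We shrink $X$ and apply Hironaka's principalization theorem \cite[Theorem 1.10]{BM97}. After finitely many blow-ups with smooth centers over $\supp\cE$, its preimage is a finite union of compact smooth divisors. By Step 4, $e$ is unchanged. Each cohomology sheaf of the pull-back is killed by a product of powers of the ideals of these divisors. It thus has a finite filtration whose quotients are sheaves on single divisors, and Step 3 gives $e=0$.
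\end{proof}

\section{The Poincar\'e--Lelong formula for direct images}\label{sec:relative}
\subsection{Weighted cycles}
Let $\phi$ be an endomorphism of a bounded complex $\mathfrak G$ on $Y$ whose cohomology sheaves $\mathfrak H^l$ are coherent with supports of dimension at most $d$. Let $W$ be an irreducible analytic set of dimension $d$ with ideal $I$. For generic $y\in W$ put
\[
L_W(y)=\sum_{l,j}(-1)^l\tr\Big(\phi\,\Big|\,(I^j\mathfrak H^l/I^{j+1}\mathfrak H^l)\otimes\C_y\Big).
\]
Locally this sum has finitely many terms, and it is holomorphic outside a nowhere dense analytic subset of $W$. It is locally bounded, since on each $\mathfrak H^l$ the map $\phi$ locally satisfies a monic equation with holomorphic coefficients. We define
\[
[\mathfrak G,\phi]_d=\sum_WL_W\,[W].
\]
For $\phi=1$, $L_W$ is the alternating sum of the multiplicities of the $\mathfrak H^l$ along $W$. We then recover the $d$-dimensional part $[\mathfrak G]_d$ of the cycle.

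\subsection{The formula}
If $f$ is proper on $Z=\supp\cE$, then $f(Z)$ is analytic and $Rf_*\cE$ is coherent, by the theorems of Remmert and Grauert. We write $\phi$ also for the endomorphism induced on $Rf_*\cE$.

\begin{thm}\label{thm:relative}
Let $\cE$ be a Hermitian cohesive module on $X$ with an arbitrary $\partial$-superconnection, and let $\phi$ be an endomorphism. Let $f:X\to Y$ be a holomorphic map of complex manifolds that is proper on $Z=\supp\cE$. For every $d\geq\dim f(Z)$ we have the equality of currents
\[
f_*\big\{\Td(X)\wedge\PL(\cE,\phi)\big\}_d=[Rf_*\cE,\phi]_d .
\]
\end{thm}
\begin{proof}
Let $\mu$ be the difference of the two sides. If $\dim\{h=0\}<d$, then $\mu=\lim\chi_\epsilon\mu$. For the left hand side this is Lemma \ref{lem:dim}, and for the right hand side it is dominated convergence. So we may discard analytic sets of dimension less than $d$.

We can thus work in a polydisc with coordinates $(t,z)$, $t\in\C^d$, in which $f(Z)=W=\{z=0\}$ and the graded pieces defining $L_W$ are locally free on $W$. By (P3),
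\begin{equation}\label{eq:antihol}
\bar z_j\mu=0,\qquad d\bar z_j\wedge\mu=0.
\end{equation}

For a constant matrix $a$ let $\pi_a(t,z)=t+az$. Shrink $Y$ around $W$ so that $\pi_a$ maps into $W$, and replace $X$ by the preimage. Then $F=\pi_a\circ f$ is proper on $Z$. We claim that
\begin{equation}\label{eq:slice}
\pi_{a*}(g\mu)=0\quad\text{for every polynomial }g(z).
\end{equation}
Choose $\rho$ equal to $1$ near $Z$ such that $F$ is proper on $\supp\rho$, and write $g$ also for $g\circ f$. The distribution
\[
\lambda=F_*\{\Td(X)\wedge\PL(\cE,g\phi)\}_d
\]
on $W$ is $\dbar$-closed, hence holomorphic. By Proposition \ref{prop:trace} it does not change if $\PL$ is replaced by $\PL^\rho$. Indeed, the relevant primitive has bidimension $(d,d+1)$, so its push-forward to $W$ is zero.

By Sard's theorem almost every $t\in W$ is a regular value of $F$. For such $t$, the number $\lambda(t)$ is the integral of $\Td(X)\wedge\PL^\rho$ over the fiber $X_t$. The normal bundle of $X_t$ is trivial, so we may replace $\Td(X)$ by $\Td(X_t)$. Theorem \ref{thm:absolute} shows that $\lambda(t)$ is the supertrace of $g\phi$ on $H^\bullet(X_t,\cE|_{X_t})$.

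The Koszul complex of $F-t$ resolves $\cO_{X_t}$. By the projection formula, $H^\bullet(X_t,\cE|_{X_t})$ is the cohomology of $RF_*\cE\otimes^L\C_t$. The sheaves $R^lF_*\cE=\pi_{a*}R^lf_*\cE$ are filtered by the powers of $I$, with locally free quotients on which $g$ acts as $g(0)$. Hence $\lambda(t)=g(0)L_W(t)$. This proves \eqref{eq:slice}.

Now use the coordinates $(t',z)$ with $t'=t+az$, and put $dt'=dt'_1\wedge\dots\wedge dt'_d$. The top degree current $\mu\wedge dt'\wedge d\bar t'$ is supported on $z=0$ and killed by every $\bar z_j$. It is therefore locally a finite sum of terms $m_\alpha(t')\,\partial_z^\alpha\delta_0(z)$. Taking $g=z^\alpha$ in \eqref{eq:slice} gives $m_\alpha=0$.

Using \eqref{eq:antihol} we obtain $\mu\wedge dt'\wedge d\bar t=0$ for every $a$. As $a$ varies, the forms $dt'$ span all constant $(d,0)$-forms, because the minors of a generic matrix are linearly independent. Together with \eqref{eq:antihol}, this gives $\mu=0$.
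\end{proof}

Taking $f=\id$ and using \eqref{eq:lowest}, we obtain \eqref{eq:wei} with weights.

\begin{coro}\label{coro:identity}
If $\supp\cE$ has codimension at least $p\geq0$, then
\[
\frac{c^p}{p!}\str\big(\phi_0(\nabla v_0)^pR^{\cE}\big)=[\cE,\phi]_{n-p}.
\]
\end{coro}

\begin{rmk}\label{rmk:range}
The range of $d$ in Theorem \ref{thm:relative} cannot be enlarged when $[Rf_*\cE,\phi]_{d_0}\neq0$ for $d_0=\dim f(Z)$. Let $\vartheta$ be a $(1,0)$-form on $Y$. Replacing $A'$ by $A'+sf^*\vartheta$ multiplies the push-forward by $e^{cs\dbar\vartheta}$. In bidimension $(d,d)$ with $0\leq d<d_0$, the coefficient of $s^{d_0-d}$ is a nonzero constant times $(\dbar\vartheta)^{d_0-d}\wedge[Rf_*\cE,\phi]_{d_0}$. For suitable $\vartheta$ it does not vanish, so this component depends on the connection.
\end{rmk}

\section{Residue currents of Fredholm cohesive modules}\label{sec:fredholm}
\subsection{The residue current in infinite rank}
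\begin{defi}\label{defi:fredholm}
A \emph{Fredholm cohesive module} $\cD=(D,A)$ on $Y$, with $A=w+\nabla''+\cdots$, is one of the following objects.
\begin{enumerate}
\item[(a)] Let $f:X\to Y$ be a proper holomorphic submersion, with $X$ Hermitian, and let $\cE$ be a Hermitian cohesive module on $X$. Put $D_y=\Omega^{0,\bullet}(X_y,E)$, with the total grading and the $L^2$ metric. The horizontal splitting identifies $\Omega^{0,\bullet}(X,E)$ with $\Omega^{0,\bullet}(Y,D)$, and $A$ is the superconnection of $\cE$. Then $w(y)$ is the differential of $\cE|_{X_y}$. We let $\nabla'$ be any $\partial$-connection on $D$ given by a first order differential operator on $X$.
\item[(b)] Let $D$ be a Hilbert space with a finite grading. Let $w(y)$ be a holomorphic family of bounded differentials on $D$ with finite dimensional cohomology. Put $A=w+\dbar$ and $\nabla'=\partial$.
\end{enumerate}
An endomorphism $\Phi=\Phi_0+\Phi_1+\cdots$ is defined as before. Its components are smooth families of continuous operators.
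\end{defi}

In case (a) the complex of sheaves $(\Omega^{0,\bullet}(D),A)$ represents $Rf_*\cE$. The choice $f=\id$ gives back the Hermitian cohesive modules of finite rank.

Let $\Delta=[w,w^*]$, and let $G$ be the Green operator, which is zero on $\ker\Delta$ and inverts $\Delta$ on its orthogonal complement. The minimal right inverse of $w$ is $\sigma=w^*G$. We put $\delta=A-w$ and define $u$ by \eqref{eq:u} wherever $\dim\ker\Delta$ is locally constant.

A \emph{splitting} over an open set is a smooth family $\Pi$ of finite rank spectral projections of $\Delta$ that locally cuts off the spectrum below some positive number not in the spectrum. Splittings exist near every point $y_0$, and can be chosen so that $\Pi(y_0)$ projects onto $\ker\Delta$. In case (a) see \cite[Section 9.2]{BGV92}. In case (b), zero is not an accumulation point of the spectrum, and one takes a Riesz projection. The operator
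\[
h=w^*(\Delta+\Pi)^{-1}(1-\Pi)
\]
is a smooth family of pseudodifferential operators in case (a), and of bounded operators in case (b). It satisfies
\[
[w,h]=1-\Pi,\qquad h^2=0,\qquad h\Pi=\Pi h=0 .
\]

\begin{prop}\label{prop:factor}
Given a splitting, there is a Hermitian cohesive module $\cD_0$ of finite rank on the image of $\Pi$, whose component of form degree zero is the restriction of $w$. There are mutually inverse homotopy equivalences $\si:\cD_0\to\cD$ and $\sfp:\cD\to\cD_0$ with $\sfp\si=1$.

The form $u$ has a principal value extension $U^{\cD}$, independent of the splitting. The current $R^{\cD}=1-[A,U^{\cD}]$ satisfies
\begin{equation}\label{eq:factor}
R^{\cD}=\si\,R^{\cD_0}\,\sfp .
\end{equation}
\end{prop}
\begin{proof}
Define the finite sums
\[
H=\sum_j(-h\delta)^jh,\qquad \si=\sum_j(-h\delta)^j\Pi,\qquad \sfp=\sum_j\Pi(-\delta h)^j,
\]
and put $\delta_0=\Pi\delta\si$ and $A_0=w+\delta_0$ on the image of $\Pi$. The basic perturbation lemma \cite{Cra04} gives
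\[
A_0^2=0,\qquad A\si=\si A_0,\qquad \sfp A=A_0\sfp,\qquad \sfp\si=1,\qquad [A,H]=1-\si\sfp .
\]
Since $h^2=h\Pi=\Pi h=0$, we may replace $h\delta$ and $\delta h$ by $[\delta,h]$ in the three sums. Thus $H$, $\si$ and $\sfp$ are smooth families that are linear over forms. Consequently $A_0=\sfp A\si$ satisfies the Leibniz rule and defines a cohesive module $\cD_0$.

We have $\sigma=h+\sigma_0$, where $\sigma_0=\Pi\sigma_0\Pi$ is the minimal right inverse for $\cD_0$. Substitute this in $u=\sum(-\sigma\delta)^j\sigma$ and expand. The words without $\sigma_0$ add up to $H$. The words with exactly $k+1$ factors $\sigma_0$ add up to $\si(-\sigma_0\delta_0)^k\sigma_0\sfp$. Hence
\[
u=H+\si\,u^{\cD_0}\sfp .
\]
By (C2), $\dim\ker\Delta$ is locally constant outside a nowhere dense analytic set. Cut $u$ off around this set by $\chi_\epsilon$. By (P1) the limit exists and equals $U^{\cD}=H+\si U^{\cD_0}\sfp$. This limit does not involve $\Pi$. Finally,
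\[
R^{\cD}=\si\sfp-\si[A_0,U^{\cD_0}]\sfp=\si R^{\cD_0}\sfp .\qedhere
\]
\end{proof}

In particular $\cD$ has coherent cohomology, and $R^{\cD}$ is supported in $\supp\cD$. Locally $R^{\cD}$ is a finite sum of scalar PM currents times smooth families of finite rank operators. The supertrace below therefore needs no regularization.

\begin{thm}\label{thm:fredholm}
Let $\cD$ be a Fredholm cohesive module on $Y$ whose cohomology has codimension at least $p\geq0$. For every endomorphism $\Phi$,
\[
\frac{c^p}{p!}\str\big(\Phi_0(\nabla'w)^pR^{\cD}\big)=[\cD,\Phi]_{\dim Y-p}.
\]
\end{thm}
\begin{proof}
The claim is local, so choose a splitting and a $\partial$-connection on $\cD_0$. Put $\At=[A,\nabla']$. By \eqref{eq:factor} and the dimension principle, $R^{\cD}$ has no component of form degree less than $p$. The left hand side is thus the $(p,p)$-part of
\[
\str(\Phi e^{c\At}R^{\cD})=\str(\sfp\Phi e^{c\At}\si R^{\cD_0}).
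\]
The proof of \eqref{eq:telescope} applies to $a=\si$ and gives a smooth $\beta$ with $e^{c\At}\si-\si e^{c\At_0}=[A,\beta]$. So the last current equals
\[
\PL(\cD_0,\sfp\Phi\si)+\dbar\str(\sfp\Phi\beta R^{\cD_0}).
\]
The $(p,p-1)$-part of the primitive vanishes by the dimension principle. Corollary \ref{coro:identity} now gives $[\cD_0,\sfp\Phi\si]_{\dim Y-p}$. This equals the right hand side, because $\si$ and $\sfp$ are inverse on cohomology sheaves.
\end{proof}

\subsection{Direct images under arbitrary maps}
Let $f:X\to Y$ be proper on $Z=\supp\cE$, and let $m=\dim Y$. Choose coordinate balls $V'\Subset V\subset Y$, and an open set $O\Subset f^{-1}(V)$ containing $Z\cap f^{-1}(\overline{V'})$. Let $D$ be the space of $L^2$ sections $s$ of $\wedge\overline{T^*X}\,\hat\otimes\,E\,\hat\otimes\wedge\C^m$ on $O$ such that $As\in L^2$, with the graph norm. Here $\wedge^j\C^m$ has degree $-j$. Put
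\begin{equation}\label{eq:model}
w(y)=A+\iota_{f-y},\qquad y\in V',
\end{equation}
where $\iota$ denotes contraction. This is an affine family of bounded differentials on $D$, and $\partial w=-\iota_{dy}$. Endomorphisms of $\cE$ act on $D$ and commute with $w$.

\begin{prop}\label{prop:model}
The family \eqref{eq:model} is a Fredholm cohesive module of type \emph{(b)}. It represents $Rf_*\cE|_{V'}$, compatibly with endomorphisms of $\cE$.
\end{prop}
\begin{proof}
The bundle complex $v_0+\iota_{f(x)-y}$ is exact unless $x\in Z$ and $f(x)=y$. Choose $\rho\in C_c^\infty(O)$ equal to $1$ near $Z\cap f^{-1}(\overline{V'})$, and multiply the form \eqref{eq:u} for $w(y)$ by $1-\rho$. This gives a smooth family of bundle maps $u_1(y)$ on $\overline O$ such that $r=1-[w,u_1]$ is a bundle map supported in $\supp\rho$.

The complex $w(y)$ is elliptic. It therefore has a smooth family of parametrices $Q(y)$ of order $-1$, uniformly properly supported in $O$, with $1-[w,Q]$ smoothing. Put $\Gamma=u_1+Qr$. Then
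\[
S:=1-[w,\Gamma]=(1-[w,Q])\,r
\]
has a smooth kernel supported in a fixed compact subset of $O\times O$. The identity $w\Gamma=1-S-\Gamma w$ shows that $\Gamma$ is a smooth family of bounded operators on $D$. Since $S$ is compact, $w(y)$ has finite dimensional cohomology.

Put $T=1-[w+\dbar_y,\Gamma]=S-\dbar_y\Gamma$. Then
\[
1-T^{m+1}=[w+\dbar_y,\ \Gamma(1+T+\dots+T^m)].
\]
Each nonzero word in $T^{m+1}$ contains a factor $S$, for reasons of form degree. So $T^{m+1}$ also has a smooth kernel with compact support.

Consider three complexes of sheaves on $V'$: the $D$-valued forms, the smooth forms on $V'\times O$, and the smooth forms on $V'\times O$ with support proper over $V'$. The homotopy above acts on all three, and $T^{m+1}$ maps the first two into the third. The inclusions of the third into the first two are therefore homotopy equivalences. The second represents $Rf_*\cE|_{V'}$, because the Koszul complex of $f-y$ resolves the graph of $f$.
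\end{proof}

\begin{coro}\label{coro:green}
Let $f$ be any holomorphic map that is proper on $\supp\cE$, and suppose that $Rf_*\cE$ has codimension at least $p$. Then \eqref{eq:intro2} holds on each $V'$ for the module \eqref{eq:model}. If $f$ is a proper submersion, it holds on all of $Y$ for the module of Definition \ref{defi:fredholm}\emph{(a)}. In both cases $\phi_0$ denotes the fiberwise action of $\phi$ on $D$.
\end{coro}
\begin{proof}
Combine Theorem \ref{thm:fredholm} with Proposition \ref{prop:model}, respectively with Definition \ref{defi:fredholm}(a).
\end{proof}

\section{The Poincar\'e--Lelong formula in all degrees}\label{sec:lci}
\subsection{Modules of minimal length}
\begin{lemma}\label{lem:short}
Let $\cE,\cF$ be Hermitian cohesive modules in degrees $-p,\dots,0$ with supports of codimension at least $p\geq1$. Then $R^{\cE}$ is a $(0,p)$-current with values in $\Hom(E^0,E^{-p})$, and $R^{\cE}v_0=0$. If $J:\cE\to\cF$ is a gauge equivalence, then $R^{\cF}J_0=J_0R^{\cE}$.
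\end{lemma}
\begin{proof}
The $(0,j)$-component of $R^{\cE}$ lowers the degree by $j$, and it vanishes for $j<p$ by the dimension principle. This gives the first claim. The $(0,p)$-part of $[A,R^{\cE}]=0$ reads $v_0R^{\cE}=R^{\cE}v_0$. The two sides are defined on $E^0$ and $E^{-1}$ respectively, so both vanish.

In \eqref{eq:comparison}, the $(0,j)$-component of $M$ lowers the degree by $j+1$ and vanishes for $j<p$. Hence $M=0$ and $R^{\cF}J=JR^{\cE}$. For degree reasons only $J_0$ contributes to either side.
\end{proof}

\subsection{Local complete intersections}
Let $Z\subset X$ be a closed subspace that is a local complete intersection of pure codimension $p\geq1$. Let $I$ be its ideal, $N=(I/I^2)^*$ its normal bundle, $[Z]$ its fundamental cycle, and $Z^\circ$ the regular part of $Z_{\mathrm{red}}$. Let $F$ be a locally free $\cO_Z$-module of rank $r$.

Fix Hermitian metrics on $N$ and $F$ over $Z_{\mathrm{red}}$ whose matrices in local frames extend smoothly to $X$. Their Chern curvatures $\Theta_N,\Theta_F$ on $Z^\circ$ are locally pull-backs of smooth forms on $X$, which we denote by the same letters.

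\begin{thm}\label{thm:lci}
Every Hermitian cohesive resolution $\cE$ of $F$ has a $\partial$-superconnection with the following property. If $\phi$ is an endomorphism of $\cE$ and $\varphi$ is the endomorphism it induces on $F$, then
\begin{equation}\label{eq:lci}
\PL(\cE,\phi)=\det\Big(\frac{1-e^{-c\Theta_N}}{c\Theta_N}\Big)\wedge\tr\big(\varphi\,e^{c\Theta_F}\big)\wedge[Z].
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: reduction to a minimal module.} For $x\in Z$, the cohomology of $(E_x,v_0)$ in degree $-j$ is $\operatorname{Tor}_j(F,\C_x)$, which has dimension $r\binom pj$. Near $Z$ the lowest $2^pr$ eigenvalues of $\Delta$ are therefore separated from the others, and they define a splitting. Proposition \ref{prop:factor} gives a resolution $\cE_0$ of $F$ near $Z$. It lies in degrees $-p,\dots,0$, and its $v_0$ vanishes at the points of $Z$.

Given $\partial$-connections $\nabla'_0$ on $E_0$ and $\nabla'$ on $E$, put
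\[
A'=\si\nabla_0'\sfp+(1-\si\sfp)\nabla'(1-\si\sfp).
\]
This is a $\partial$-superconnection near $Z$. After shrinking the neighborhood we extend it to $X$ by a partition of unity. We have $A'\si=\si\nabla_0'$, so $\At\,\si=\si\At_0$. By \eqref{eq:factor},
\[
\PL(\cE,\phi)=\PL(\cE_0,\psi),\qquad\psi=\sfp\phi\si .
\]

\emph{Step 2: the choice of $\nabla_0'$.} Near $x\in Z$ choose generators $s=(s_1,\dots,s_p)$ of $I$ and a frame of $F$. By (C2) and the uniqueness of minimal free resolutions, there is a gauge equivalence
\[
J:\cE_0\longrightarrow\cK=(\wedge\C^p\otimes\C^r,\ \iota_s+\dbar)
\]
inducing the identity of $F$. We call $J_0$ a \emph{Koszul frame}. In this frame $v_0=\iota_s$ and $\nabla''=\dbar+[\iota_s,J_1]$. Thus $\nabla''$ agrees with $\dbar$ at the points of $Z$.

A Koszul frame identifies $E_0|_{Z_{\mathrm{red}}}$ with $\wedge N^*\otimes F$. This identification is independent of the choices. Indeed, for a second choice, $J'J^{-1}$ induces the identity of $F$. By (C1) it is locally homotopic to the holomorphic chain map $\wedge g\otimes k$, where $g$ and $k$ lift the transition matrices of $N^*$ and $F$. The components of form degree zero of homotopic morphisms agree wherever $v_0=0$. For the same reason $\psi_0=1\otimes\varphi$ at the points of $Z$.

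By a partition of unity, choose $\nabla_0'$ so that its pull-back to $Z^\circ$ is the $(1,0)$-part of the Chern connection of $\wedge N^*\otimes F$. Then $\Theta=[\nabla'',\nabla'_0]$ pulls back to $\Omega+\Theta_F$. Here $\Omega$ is the derivation of $\wedge N^*$ induced by the curvature of $N^*$.

\emph{Step 3: the computation.} We work in a Koszul frame. By Lemma \ref{lem:short}, $R^{\cE_0}=R^{K}\otimes1$, where $K$ is the Koszul complex of $s$ with its standard metric. This current maps degree $0$ to degree $-p$ and is killed by every $s_j$. Corollary \ref{coro:identity} gives
\begin{equation}\label{eq:koszul}
\frac{c^p}{p!}\str\big(\iota_{ds}^{\,p}R^K\big)=[Z],\qquad\iota_{ds}=\sum_jds_j\,\iota_j ,
\end{equation}
where $\iota_j$ is contraction with the $j$th dual basis vector. Modulo terms with coefficients in the ideal generated by $s$,
\[
\At_0=\iota_{ds}+\Theta+\sum_{j\geq2}\nabla_0'v_j .
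\]
The first term raises the degree by one, the second preserves it, and the others lower it.

Only the component of $\psi e^{c\At_0}$ from degree $-p$ to degree $0$ contributes to $\PL$. A word in this component has at least $p$ factors $\iota_{ds}$. It vanishes if it has more than $p$, because there are only $p$ one-forms $ds_j$. So only $\psi_0$, $\iota_{ds}$ and $\Theta$ occur, and every surviving word contains $ds_1\wedge\dots\wedge ds_p$. By \eqref{eq:koszul}, each word contributes a smooth form times $[Z]$. We may therefore replace $\Theta$ by $\Omega+\Theta_F$ and $\psi_0$ by $1\otimes\varphi$.

The form $\Theta_F$ commutes with $\Omega$ and $\iota_{ds}$, and it yields the factor $\tr(\varphi e^{c\Theta_F})$. We have $[\Omega,\iota_\nu]=\iota_{\Theta_N\nu}$, and hence
\[
e^{-tc\Omega}\,\iota_{ds}\,e^{tc\Omega}=\iota_{e^{-tc\Theta_N}ds}.
\]
These even operators commute with one another. Duhamel's formula gives
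\[
e^{c(\Omega+\iota_{ds})}=e^{c\Omega}\exp\big(c\,\iota_{\Xi\,ds}\big),\qquad\Xi=\int_0^1e^{-tc\Theta_N}dt=\frac{1-e^{-c\Theta_N}}{c\Theta_N}.
\]
Since $e^{c\Omega}=1$ on $\wedge^0$, the component from $\wedge^p$ to $\wedge^0$ is $\det(\Xi)\,c^p\iota_{ds}^{\,p}/p!$. Now \eqref{eq:koszul} gives \eqref{eq:lci}.
\end{proof}

\begin{rmk}
For any other $\partial$-superconnection, \eqref{eq:lci} holds modulo $\dbar$ of a PM current supported in $Z$, by Proposition \ref{prop:trace}. The argument of Remark \ref{rmk:range} shows that exact equality cannot hold for all of them.
\end{rmk}

\subsection{A Cohen--Macaulay counterexample}
The right hand side of \eqref{eq:lci} makes sense along the regular part of any variety. The next result shows that the singular points can obstruct the formula even there.

\begin{prop}\label{prop:counter}
Let $Z\subset\C^6$ be the variety of $2\times3$ matrices of rank at most one. It is Cohen--Macaulay of codimension $2$ and smooth outside $0$. Let $\cE$ be any Hermitian cohesive resolution of $F=\cO_Z$ on a ball $B$ centered at $0$, with any $\partial$-superconnection. Then \eqref{eq:lci} with $\phi=1$ fails on $B\setminus\{0\}$ in bidegree $(3,3)$, for all Hermitian metrics on $N$ and $F$ over $Z^*=(Z\cap B)\setminus\{0\}$.
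\end{prop}
\begin{proof}
The minimal resolution of $\cO_Z$ at $0$ is the Hilbert--Burch complex
\[
\cK:\quad0\to\cO^2\to\cO^3\to\cO,
\]
whose two maps are homogeneous of degrees $1$ and $2$. Give it the standard metrics. The component of $u^{\cK}$ from degree $0$ to degree $-2$ is then homogeneous of degree $-3$ under the dilations $m_t(z)=tz$, $t>0$. By uniqueness of the LASM extension, the same is true of the entries $r_1,r_2$ of $R^{\cK}$. These are $(0,2)$-currents.

Choose a splitting with $\Pi(0)$ the projection onto $\ker\Delta$. After shrinking $B$, the module $\cE_0$ is gauge equivalent to $\cK$. By \eqref{eq:factor} and Lemma \ref{lem:short},
\[
\PL_3(\cE,1)=\omega_1\wedge r_1+\omega_2\wedge r_2
\]
with smooth $(3,1)$-forms $\omega_j$. As $t\to0$, we have $m_t^*\omega_j=O(t^4)$ with all derivatives, while $m_t^*r_j=t^{-3}r_j$. Hence $m_t^*\PL_3\to0$ as currents.

If \eqref{eq:lci} held on $B\setminus\{0\}$, then $\PL_3=\alpha\wedge[Z]$ there, with $\alpha$ a closed form on $Z^*$ representing $-c_1(N)/2$. For $0<t\leq1$ the map $m_t:Z^*\to Z^*$ is homotopic to the identity. So every closed $6$-form $\eta$ with compact support in $Z^*$ satisfies
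\[
\int_{Z^*}\alpha\wedge\eta=\int_{Z^*}m_t^*\alpha\wedge\eta\longrightarrow0 .
\]
By Poincar\'e duality, $c_1(N)=0$ in $H^2(Z^*,\mathbb R)$.

On the other hand, $Z^*$ is the punctured disc bundle of $\cO(-1,-1)$ over $\PP^1\times\PP^2$. The Gysin sequence gives $H^2(Z^*,\mathbb R)=\mathbb R^2/\mathbb R(1,1)$. By adjunction $\det N$ is the canonical bundle of $Z^*$, which is the pull-back of $\cO(-2,-3)$. Its class is not zero, a contradiction.
\end{proof}

\end{document}
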